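\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\U}{\mathrm{u}}
\newcommand{\A}{\mathrm{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\smallskip\emph{\textbf{#1}}}

\begin{document}
\title{A Short Proof of Efficient Attributed Graph Alignment with Vanishing Edge Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wang and Wang showed that two correlated Erd\H{o}s--R\'enyi graphs can be aligned exactly in polynomial time at polynomially small edge correlation, provided that the vertices carry a little attribute information. Their algorithm counts trees with $k$ branches, and their analysis classifies the ways in which four such trees can overlap. We give a short proof of their theorems that needs no such classification. The tree score is the average, over random colorings of the vertices, of a product of $k$ single-branch scores. These factors are conditionally independent, so one fourth-moment formula for a pair of linear forms controls the whole score. A single refinement rule then gives exact recovery in all regimes. The proof also shows that one random coloring can replace the average. This lowers the running time from $O(n^{k+1}m^k)$ to $O(n^2m+n^3)$ for $n$ users and $m$ attributes.
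\end{abstract}

\section{Introduction}

\head{Graph alignment for the Erd\H{o}s--R\'enyi graph pair.}
In graph alignment, we observe two noisy copies of a graph, one with scrambled labels, and try to undo the scrambling. The standard random model is due to Pedarsani and Grossglauser~\cite{PG}, and its information-theoretic limit is well understood~\cite{CK,WXY}. The known polynomial-time algorithms for exact recovery ask for much more correlation than this limit does. Mao, Wu, Xu and Yu~\cite{MWXY} need the squared correlation to exceed Otter's constant, about $0.338$. Ding and Li~\cite{DL} allow any constant correlation when the degrees grow polynomially.

\head{Attributed graph alignment.}
Zhang, Wang, Wang and Wang~\cite{ZWWW} introduced side information through the model $\mathcal G(n,q_\U,\rho_\U;m,q_\A,\rho_\A)$. Two graphs $G_1,G_2$ are built on the same $n$ \emph{users} and $m$ \emph{attributes}. For each pair of users, the edge indicators in $G_1$ and $G_2$ are $\mathrm{Bern}(q_\U)$ variables with correlation $\rho_\U$. For each user--attribute pair, they are $\mathrm{Bern}(q_\A)$ variables with correlation $\rho_\A$. Different vertex pairs are independent, and no edge joins two attributes. The users of $G_2$ are then relabeled by a uniformly random permutation $\Pi^*$, giving $G_2'$. The attributes keep their labels. The task is to find $\Pi^*$ from $(G_1,G_2')$.

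\head{Vanishing edge correlation in prior work.}
Efficient algorithms for this model at constant correlation appear in~\cite{WZWW}. Wang, Wang and Wang~\cite{WWW} reached $\rho_\U=n^{-\Theta(1)}$ in two stages. The first stage matches most users by comparing signed counts of rooted trees. Its analysis expands a variance over quadruples of trees, sorts their edges into six classes and their shared attributes into four types, and counts the resulting configurations. The second stage matches the remaining users. It is divided into three regimes, handled by two refinement algorithms and a theorem on the MAP estimator from~\cite{ZWWW}. We know of no other proof of these results. Later work such as~\cite{HTY} concerns a Gaussian model.

\head{Our results.}
We reprove both main theorems of~\cite{WWW}. Beyond elementary probability, we use only the Chernoff bound.
\begin{itemize}
\item Theorem~\ref{thm:almost} gives almost exact recovery for the original score and threshold. The proof reduces to trees with one branch.
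\item Theorem~\ref{thm:exact} gives exact recovery under the original hypotheses, with one refinement rule for all regimes.
\item Both theorems also hold for a randomized score that is computed by $3k$ matrix multiplications.
\end{itemize}

\head{Why can we avoid counting overlaps?}
The branches of a tree must be vertex-disjoint, and this constraint keeps the score from being a product over branches. Color the vertices at random with $k$ colors, and require branch $t$ to use color $t$. Disjointness is now automatic, and the score becomes a product. Averaging over the colors gives back the original score. By Jensen's inequality, moment bounds for the product pass to the average.

The device is the color coding of Alon, Yuster and Zwick~\cite{AYZ}. Mao, Wu, Xu and Yu~\cite{MWXYtest,MWXY} used it, with independent colorings of the two graphs, to form unbiased estimates of signed tree scores; see also~\cite{CR,NSX}. In their work the exact score is analyzed first, and colors are added to speed up its computation. Here the colors are used to analyze the exact score, much as random partitions are used in decoupling~\cite{dlPG}. Each factor of our product is a signed relative of the two-hop statistics of seeded matching~\cite{MX,YXL}. The second stage is percolation matching~\cite{YG}, and its analysis streamlines the expansion argument of~\cite{MWXY,WWW}.

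\head{More details on the model.}
Users are indexed by $[n]$ and attributes by $[m]$. Limits are taken as $n\to\infty$, inequalities are asserted for large $n$, and $k$ is a constant. We take $0<q_\bullet<1$ and $0<\rho_\bullet\le1$ for $\bullet\in\{\U,\A\}$, and put
\[
\sigma_\bullet^2\triangleq q_\bullet(1-q_\bullet),\qquad
s_\bullet\triangleq q_\bullet+\rho_\bullet(1-q_\bullet).
\]
Thus a vertex pair is an edge of both $G_1$ and $G_2$ with probability $q_\bullet s_\bullet$, and $\rho_\bullet\le s_\bullet\le1$. The user--user and user--attribute adjacency matrices are $A^\U,A^\A$ for $G_1$ and $B^\U,B^\A$ for $G_2'$.

\section{Main Results and Proposed Algorithms}

We first state the two theorems, and then describe the algorithms that they refer to.

\subsection{Polynomial-time feasible regions}

\begin{thm}[Almost exact recovery]\label{thm:almost}
Fix an integer $k\ge3$ and a constant $0<c<1$. Let $(G_1,G_2')\sim\mathcal G(n,q_\U,\rho_\U;m,q_\A,\rho_\A)$, where
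\begin{gather}
n\sigma_\U^2\rho_\U=\omega(1),\label{c1}\\
m\rho_\A^2\rho_\U^2=\omega(n^{2/k}),\qquad n\rho_\U^2=\omega(n^{2/k}),\label{c2}\\
m\sigma_\A^2\rho_\A\cdot n\rho_\U^2=\omega(n^{2/k}),\qquad
m\sigma_\A^2\rho_\A\cdot n\sigma_\U^2\rho_\U=\omega(1).\label{c3}
\end{gather}
With high probability, Algorithm~1 returns a set $I$ of $n-o(n)$ users and a map $\hat\pi$ that agrees with $\Pi^*$ on $I$. The same holds for Algorithm~$1'$.
\end{thm}

\begin{thm}[Exact recovery]\label{thm:exact}
Assume \eqref{c1}--\eqref{c3} and, for some constant $\epsilon>0$,
\begin{gather}
\lambda\triangleq nq_\U s_\U+mq_\A s_\A\ge(1+\epsilon)\log n,\label{c4}\\
\frac{\rho_\U(1-q_\U)}{q_\U}\ge\epsilon,\qquad
\frac{\rho_\A(1-q_\A)}{q_\A}\ge\epsilon.\label{c5}
\end{gather}
Then Algorithm~1 or $1'$, followed by Algorithm~2, runs in time polynomial in $n+m$ and returns $\Pi^*$ with high probability.
\end{thm}

\begin{rem}[Comparison with the original statements]
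In~\cite{WWW}, conditions \eqref{c1} and \eqref{c3} have $q_\bullet$ in place of $\sigma_\bullet^2$. The two forms are equivalent when $q_\U,q_\A$ are bounded away from $1$. Condition \eqref{c5} forces $q_\bullet\le1/(1+\epsilon)$, so the hypotheses of Theorem~\ref{thm:exact} are exactly those of \cite[Theorem~2]{WWW}.

The proof of \cite[Theorem~1]{WWW} assumes $q_\U,q_\A\le1/2$ in its Lemma~1, and Theorem~\ref{thm:almost} covers this range and more. The form with $q_\bullet$ does need some restriction. Take $k=3$, $m=n$, $\rho_\U=\rho_\A=1$, $q_\A=1/2$ and $q_\U=1-n^{-3}$. With high probability all users are adjacent. Then, in the notation below, every $|\Phi_{ij}|\le n^{-9}$ while $\tau=\Theta(n^{-3})$, so nobody is matched.
\end{rem}

\subsection{Subgraph counting algorithms for almost exact recovery}

For a user $i$ and a set $\mathcal A$ of $k$ attributes, consider the trees that join $i$ to the elements of $\mathcal A$ by $k$ paths of length two, through $k$ distinct users other than $i$. Give each user--user edge $e$ the weight $A^\U_e-q_\U$, and each user--attribute edge $e$ the weight $A^\A_e-q_\A$. Let $W_{i,\mathcal A}(G_1)$ be the sum, over all these trees in the complete graph, of the product of their edge weights. Define $W_{j,\mathcal A}(G_2')$ likewise. The score and threshold of~\cite{WWW} are
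\[
\Phi_{ij}\triangleq\sum_{|\mathcal A|=k}W_{i,\mathcal A}(G_1)W_{j,\mathcal A}(G_2'),\qquad
\tau\triangleq c\binom mk\binom{n-1}{k}k!\,(\rho_\U\sigma_\U^2)^k(\rho_\A\sigma_\A^2)^k .
\]

\head{Algorithm 1 (from \cite{WWW}).}
For every pair with $\Phi_{ij}\ge\tau$, put $i$ in $I$ and set $\hat\pi(i)=j$.

\smallskip
To define the colored score of a pair $(i,j)$, we standardize the edges:
\[
x_u\triangleq\frac{A^\U_{iu}-q_\U}{\sigma_\U},\quad
y_v\triangleq\frac{B^\U_{jv}-q_\U}{\sigma_\U},\quad
X_{ua}\triangleq\frac{A^\A_{ua}-q_\A}{\sigma_\A},\quad
Y_{va}\triangleq\frac{B^\A_{va}-q_\A}{\sigma_\A},
\]
except that $x_i=y_j=0$. Give each user of $G_1$, each user of $G_2'$ and each attribute a uniform color in $[k]$, independently of each other and of the graphs. Let $U_t$, $V_t$ and $C_t$ be the respective classes of color $t$. With $\mu\triangleq nm\rho_\U\rho_\A$, put
\begin{equation}\label{eq:Z}
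Z_t\triangleq\frac{k^3}{\mu}\sum_{a\in C_t}\Big(\sum_{u\in U_t}x_uX_{ua}\Big)\Big(\sum_{v\in V_t}y_vY_{va}\Big),
\qquad
\Gamma_{ij}\triangleq\prod_{t=1}^kZ_t .
\end{equation}

\head{Algorithm $\mathbf{1'}$.}
Draw the colors once. For every pair with $\Gamma_{ij}\ge c$, put $i$ in $I$ and set $\hat\pi(i)=j$.

\begin{rem}[Complexity of the first stage]
Direct evaluation of the scores $\Phi_{ij}$ takes $O(n^{k+1}m^k)$ operations. For each $t$, three matrix multiplications give $Z_t$ for all pairs $(i,j)$ at once, so Algorithm~$1'$ takes $O(n^2m)$ operations.
\end{rem}

\subsection{Refinement algorithm for exact recovery}

Given a partial matching $\pi$, let $N_\pi(i,j)$ count the matched users $u$ with $A^\U_{iu}=B^\U_{j\pi(u)}=1$ together with the attributes $a$ with $A^\A_{ia}=B^\A_{ja}=1$. Set
\[
\theta\triangleq\begin{cases}3k&\text{if }\lambda\le\log^2n,\\ \lambda/(1+\epsilon/2)&\text{otherwise.}\end{cases}
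\]

\head{Algorithm 2.}
Start from $\pi=\hat\pi$. While some unmatched $i$ in $G_1$ and unmatched $j$ in $G_2'$ have $N_\pi(i,j)\ge\theta$, set $\pi(i)=j$. Return $\pi$, or an arbitrary permutation if $\pi$ is not a permutation.

\begin{rem}[Complexity of the second stage]
The initial counts cost $O(n^2(n+m))$ operations. Each of at most $n$ rounds costs $O(n^2)$, so the total is $O(n^2m+n^3)$.
\end{rem}

\section{Main Ideas in Achieving Almost Exact Recovery}

Theorem~\ref{thm:almost} follows from three propositions, which are proved in Appendices~\ref{app:first} and~\ref{app:second}. From now on we assume \eqref{c1}--\eqref{c3}. Relabeling the users of $G_2'$ does not change the law of the colors, so we may take $\Pi^*$ to be the identity.

\subsection{First moment over the colors}

Rescale the tree score as $\Psi_{ij}\triangleq k!\,\Phi_{ij}/(\sigma_\U^2\sigma_\A^2\mu)^k$.

\begin{prop}[Averaging identity]\label{prop:avg}
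For all $i,j$, we have $\Psi_{ij}=\E[\Gamma_{ij}\mid G_1,G_2']$.
\end{prop}

\subsection{Concentration of the similarity scores}

\begin{prop}[Wrong pairs]\label{prop:wrong}
For $i\ne j$, we have $\E[\Psi_{ij}^2]\le\E[\Gamma_{ij}^2]=o(n^{-2})$.
\end{prop}

\begin{prop}[Correct pairs]\label{prop:correct}
Both $\Gamma_{ii}$ and $\Psi_{ii}$ tend to $1$ in probability.
\end{prop}

For correct pairs, \cite{WWW} proves a variance bound. We prove only convergence in probability, which is all that the theorems require.

\subsection{Proof of Theorem~\ref{thm:almost}}

Since $m\to\infty$ by \eqref{c2}, the test $\Phi_{ij}\ge\tau$ has the form $\Psi_{ij}\ge c_n$ with $c_n\to c$. By Proposition~\ref{prop:wrong}, Markov's inequality and a union bound, with high probability no wrong pair passes the test. By Proposition~\ref{prop:correct}, a correct pair fails it with probability $p_n\to0$, and $p_n$ does not depend on the pair. Put $\delta_n\triangleq\sqrt{p_n}+1/n$. By Markov's inequality, more than $\delta_nn$ correct pairs fail with probability at most $\sqrt{p_n}$. Hence, with high probability, $\hat\pi$ is correct on $I$ and $|I|\ge(1-\delta_n)n$. The same argument applies to the test $\Gamma_{ij}\ge c$.\hfill$\square$

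\appendices

\section{First Moment Computation}\label{app:first}

\begin{proof}[Proof of Proposition~\ref{prop:avg}]
Expand the product in \eqref{eq:Z}. The monomial $\prod_tx_{u_t}X_{u_ta_t}y_{v_t}Y_{v_ta_t}$ occurs exactly when $u_t\in U_t$, $v_t\in V_t$ and $a_t\in C_t$ for all $t$. This event has probability $k^{-3k}$ if each of the sequences $(u_t)$, $(v_t)$, $(a_t)$ has distinct entries, and probability $0$ otherwise. So $\E[\Gamma_{ij}\mid G_1,G_2']$ is $\mu^{-k}$ times the sum of the monomials over such sequences. Those with some $u_t=i$ or $v_t=j$ vanish. Each of the others specifies a set $\mathcal A$, a tree from $i$ to $\mathcal A$, a tree from $j$ to $\mathcal A$, and one of the $k!$ orderings of $\mathcal A$. The sum is therefore $k!\,\Phi_{ij}/(\sigma_\U^2\sigma_\A^2)^k$.
\end{proof}

\section{Second Moment Computation}\label{app:second}

Let $\xi,\eta$ be the standardized indicators of one vertex pair in the two graphs. Then $\xi^2=1+b\xi$ and $\eta^2=1+b\eta$, with $b=(1-2q_\bullet)/\sigma_\bullet$. Hence
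\[
\E[\xi^2\eta^2]=1+b^2\rho_\bullet\le\kappa_\bullet\triangleq1+\rho_\bullet/\sigma_\bullet^2 .
\]
All our error terms are bounded by the function
\[
\Delta(\kappa)\triangleq\frac1{m\rho_\U^2\rho_\A^2}+\frac{\kappa}{n\rho_\U^2}\Big(1+\frac{\kappa_\A}{m\rho_\A^2}\Big).
\]
Since $m\rho_\A^2\ge1$, the expression in parentheses is at most $2+1/(m\sigma_\A^2\rho_\A)$. Also $\kappa_\U/(n\rho_\U^2)=1/(n\rho_\U^2)+1/(n\sigma_\U^2\rho_\U)$. So \eqref{c1}--\eqref{c3} give
\begin{equation}\label{eq:Delta}
\Delta(1)=o(n^{-2/k}),\qquad\Delta(\kappa_\U)=o(1).
\end{equation}

Fix $(i,j)$, and let $\mathcal F$ be the $\sigma$-field generated by $x$, $y$ and the colors. Define
\begin{align*}
M_t&\triangleq\frac{k|C_t|}{m}\cdot\frac{k^2}{n\rho_\U}\sum_{u\in U_t\cap V_t}x_uy_u,\\
R_t&\triangleq\frac{k^6m}{\mu^2}\Big(3\sum_{u\in U_t}x_u^2\sum_{v\in V_t}y_v^2+\kappa_\A\sum_{u\in U_t\cap V_t}x_u^2y_u^2\Big).
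\end{align*}

\begin{lem}[One branch]\label{lem:branch}
Given $\mathcal F$, the variables $Z_1,\dots,Z_k$ are independent, and $Z_t$ has mean $M_t$ and variance at most $R_t$. Consequently,
\begin{equation}\label{eq:product}
\E[\Gamma_{ij}^2\mid\mathcal F]\le\prod_{t=1}^k(M_t^2+R_t).
\end{equation}
\end{lem}

\begin{proof}
Condition on $\mathcal F$. The summand of \eqref{eq:Z} indexed by $a$ involves only column $a$ of $X$ and $Y$, so the summands are independent, within and across colors. For $a\in C_t$, write the summand as $LL'$, where $L=\sum_uf_uX_{ua}$, $L'=\sum_vg_vY_{va}$, $f=x\one_{U_t}$ and $g=y\one_{V_t}$. Its mean is $\rho_\A\langle f,g\rangle$. In the expansion of $L^2L'^2$, a term has mean zero if some user occurs in it exactly once. The other terms give
\[
\E[L^2L'^2\mid\mathcal F]\le\sum_{u\ne v}\big(f_u^2g_v^2+2\rho_\A^2f_ug_uf_vg_v\big)+\kappa_\A\sum_uf_u^2g_u^2
\le3\|f\|^2\|g\|^2+\kappa_\A\sum_uf_u^2g_u^2,
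\]
by Cauchy--Schwarz. Now add the means and variances over the $|C_t|\le m$ attributes.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:wrong}}

The first inequality follows from Proposition~\ref{prop:avg} and Jensen's inequality. For the estimate, let $\mathcal H$ be generated by the colors and by $x_j,y_i$, the two variables belonging to the vertex pair $\{i,j\}$. The variables $x_u,y_u$ with $u\notin\{i,j\}$ all belong to different vertex pairs. Given $\mathcal H$, they are therefore independent, with mean $0$ and variance $1$. Different factors in \eqref{eq:product} use disjoint sets of them, so the factors are independent given $\mathcal H$.

We have $x_iy_i=x_jy_j=0$, and $x_j^2,y_i^2\le\sigma_\U^{-2}\le n$ by \eqref{c1}. Hence
\[
\E[M_t^2\mid\mathcal H]\le\frac{k^6}{n\rho_\U^2},\qquad
\E[R_t\mid\mathcal H]\le\frac{k^6m}{\mu^2}\big(3(2n)^2+\kappa_\A n\big).
\]
The sum of these bounds is at most $12k^6\Delta(1)$. By \eqref{eq:product} and \eqref{eq:Delta},
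\[
\E[\Gamma_{ij}^2]\le\big(12k^6\Delta(1)\big)^k=o(n^{-2}).\tag*{$\square$}
\]

\subsection{Proof of Proposition~\ref{prop:correct}}

Now $j=i$, and the pairs $(x_u,y_u)$ with $u\ne i$ are i.i.d.\ with $\E[x_uy_u]=\rho_\U$. Let $R$ be the expression for $R_t$ with $U_t$ and $V_t$ replaced by $[n]$. Then $R_t\le R$ for all $t$, the variable $R$ does not depend on the colors, and
\[
\E[R]\le\frac{k^6m}{\mu^2}\big(3n^2+3n\kappa_\U+n\kappa_\U\kappa_\A\big)\le4k^6\Delta(\kappa_\U)=o(1).
\]

\head{The colored score.}
The factor $k|C_t|/m$ of $M_t$ tends to $1$ in probability. The other factor is a sum of $n-1$ i.i.d.\ terms, one for each user $u\ne i$. It has mean $1-1/n$ and variance at most $k^4\kappa_\U/(n\rho_\U^2)=o(1)$. Thus $M_t\to1$ in probability. By Lemma~\ref{lem:branch}, $\E[(Z_t-M_t)^2]\le\E[R]=o(1)$. So every $Z_t$ tends to $1$ in probability, and hence so does $\Gamma_{ii}$.

\head{The average over colors.}
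Let $\mathcal E\triangleq\{R\le1\}$. This event is determined by $x,y$ and has probability $1-o(1)$. Given the colors, $M_1,\dots,M_k$ are independent, because the sets $U_t\cap V_t$ are disjoint. Each has conditional second moment at most $k^6(1+\kappa_\U/(n\rho_\U^2))\le2k^6$. So \eqref{eq:product} gives
\[
\E[\Gamma_{ii}^2\one_{\mathcal E}]\le\E\prod_{t=1}^k(M_t^2+1)\le(2k^6+1)^k .
\]
Thus $(\Gamma_{ii}-1)\one_{\mathcal E}$ is bounded in $L^2$ and tends to $0$ in probability, so it tends to $0$ in $L^1$. By Proposition~\ref{prop:avg}, its conditional expectation given the graphs is $(\Psi_{ii}-1)\one_{\mathcal E}$, which therefore also tends to $0$ in $L^1$. Hence $\Psi_{ii}\to1$ in probability.\hfill$\square$

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

We use the Chernoff bounds \cite[Theorems~4.4 and~4.5]{MU}. For a sum $N$ of independent indicators, the quantity $e^{-\nu}(e\nu/\theta)^\theta$ bounds $\P(N\ge\theta)$ if $\E[N]\le\nu\le\theta$, and bounds $\P(N\le\theta)$ if $0<\theta\le\nu=\E[N]$. This quantity is $e^{-\Omega(\nu)}$ when $\theta/\nu$ is bounded away from $1$.

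Let $\delta_n\to0$ be as in the proof of Theorem~\ref{thm:almost}. For $i\ne j$, let $N(i,j)$ count the vertices, users or attributes, that are adjacent to $i$ in $G_1$ and to $j$ in $G_2'$. For $i\in S\subseteq[n]$, let $D_i(S)$ count the vertices outside $S$ that are adjacent to $i$ in both graphs.

\begin{lem}[Tail bounds]\label{lem:tails}
We have $\P(N(i,j)\ge\theta)\le n^{-3}$. If $|S|\le\delta_nn$, then $\P(D_i(S)<\theta)\le n^{-1-\epsilon/2}$.
\end{lem}

\begin{proof}
Both counts are sums of independent indicators. The mean of $N(i,j)$ is at most $\lambda_0\triangleq nq_\U^2+mq_\A^2$. The mean of $D_i(S)$ lies between $(1-\delta_n)\lambda$ and $\lambda$.

Suppose $\lambda>\log^2n$. Condition \eqref{c5} says that $s_\bullet\ge(1+\epsilon)q_\bullet$, so $\lambda_0\le\lambda/(1+\epsilon)$. Since $\theta=\lambda/(1+\epsilon/2)$, both probabilities are $e^{-\Omega(\lambda)}=n^{-\omega(1)}$.

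Suppose $\lambda\le\log^2n$, so that $\theta=3k$. By \eqref{c2} and $\rho_\bullet\le s_\bullet$,
\[
\lambda_0=\frac{(nq_\U\rho_\U)^2}{n\rho_\U^2}+\frac{(mq_\A\rho_\A)^2}{m\rho_\A^2}\le\frac{\lambda^2}{n^{2/k}}\le n^{-1/k}.
\]
The first probability is thus at most $\lambda_0^{3k}\le n^{-3}$. The second is at most $e^{-(1-\delta_n)\lambda}\lambda^{3k}$, which is at most $n^{-1-\epsilon/2}$ by \eqref{c4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
With high probability, the following three statements hold together.
\begin{enumerate}
\item The map $\hat\pi$ is correct and leaves at most $\delta_nn$ users unmatched. This is Theorem~\ref{thm:almost}.
\item We have $N(i,j)<\theta$ for all $i\ne j$. This follows from Lemma~\ref{lem:tails} and a union bound.
\item Every $S\subseteq[n]$ with $1\le|S|\le\delta_nn$ contains some $i$ with $D_i(S)\ge\theta$. Indeed, for fixed $S$ the counts $D_i(S)$, $i\in S$, use disjoint sets of vertex pairs and so are independent. By Lemma~\ref{lem:tails}, the statement fails with probability at most $\sum_{\ell\ge1}n^\ell n^{-(1+\epsilon/2)\ell}=o(1)$.
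\end{enumerate}
As long as $\pi$ is correct, $N_\pi(i,j)\le N(i,j)<\theta$ for all $i\ne j$. By induction, Algorithm~2 never adds a wrong pair. Let $S$ be the set of users still unmatched when it stops. Then $|S|\le\delta_nn$, and $D_i(S)=N_\pi(i,i)<\theta$ for every $i\in S$. By the third statement, $S$ is empty. Hence $\pi=\Pi^*$.
\end{proof}

\end{document}
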